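\documentclass[a4paper,leqno]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\Z{{\mathbf Z}}
\def\E{{\mathbf E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\Q{{\mathcal Q}}
\def\U{{\mathcal U}}
\def\NL{{\mathcal N}}
\def\F{{\mathcal F}}
\def\cc{{\mathbf c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Universality for NLS scattering]{Universality of the conformal NLS scattering operator}
\author{Claude}
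\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the scattering operator of the mass-critical nonlinear Schr\"odinger equation in dimension $d\ge 2$, with either sign. We prove that every continuous map from $L^2$ to $L^2$ is approximated by the conjugates $f\mapsto S(w+f)-w$, uniformly on compact sets and together with any finite number of its iterates. The function $w$ can be taken arbitrarily small in $H^{-s}$, $s>1/2$. Every continuous map is also approximated by renormalized iterates of $S$ on arbitrarily small data. The equation contains no control and no parameter: an incoherent wave of high frequency, included in the data, acts on the rest of the solution like an external potential, and leaves almost unchanged.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the mass-critical, or conformal, equation
\begin{equation}\label{eq:nls}
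 i\d_t u+\frac12\Delta u=g(u),\quad g(u)=\mu|u|^{4/d}u,\quad (t,x)\in\R\times\R^d,
\end{equation}
where $\mu=1$ (defocusing case) or $\mu=-1$ (focusing case). Let $U_0(t)=e^{i\frac t2\Delta}$. When a solution satisfies
\begin{equation*}
 U_0(-t)u(t)\to u_\pm\quad\text{in }L^2=L^2(\R^d)\quad\text{as }t\to\pm\infty,
\end{equation*}
we set $S(u_-)=u_+$. The scattering operator $S$ is continuous on an open subset of $L^2$, and preserves the norm $\|\cdot\|$ of $L^2$. Its domain contains a ball centered at the origin \cite{CW89}, and is the whole space when $\mu=1$, by the work of Dodson (see \cite{Do12,Do16} for $d\ge2$).
\smallbreak

Much less is known about what kind of map $S$ is. It is real analytic when $g$ is a polynomial \cite{CG09}, and its expansion at the origin is computed in \cite{CO08}. It obeys a nonlinear superposition principle, of the type found by Bahouri and G\'erard \cite{BG99} for the wave equation: in the defocusing case, a wave of bounded mass which escapes to high frequency has no influence, in the limit, on the rest of the solution. The study of $S$ as a dynamical system was begun by Carles \cite{Ca09}. He showed that for each $\theta$ the equation $S(u)=e^{i\theta}u$ has infinitely many solutions, so that $S$ contains all the rotations of the circle. Further identities, and numerical experiments on these rotating points, are due to Carles and Maierhofer \cite{CM25}.

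It is natural to ask which other dynamics can be found in $S$. We show that, up to an arbitrarily small error, all of them can.

\begin{theorem}\label{theo:main}
Let $d\ge2$, $\mu=\pm1$ and $s>1/2$. Let $\Phi:L^2\to L^2$ be continuous, $\K\subset L^2$ be compact, $m\ge1$ and $\eps>0$. There exists $w\in{\mathcal S}(\R^d)$, with $\|w\|_{H^{-s}}<\eps$, such that $S^m$ is defined on $w+\K$, and
\begin{equation*}
 \left\|S^k(w+f)-w-\Phi^k(f)\right\|<\eps,\quad \forall f\in\K,\ 1\le k\le m.
\end{equation*}
\end{theorem}

\begin{remark}
The map $\Phi$ need not be injective, symplectic, gauge invariant or norm preserving. The conservation laws are respected because $w$ is large in $L^2$. Thus the superposition principle breaks down completely once the bound on the mass is removed. Theorem~\ref{theo:main} resembles Birkhoff's theorem \cite{Bi29} on an entire function whose translates approximate every entire function, except that here the map is given in advance.
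\end{remark}

\begin{remark}
Take $\K$ to be a point and $\Phi$ to be constant: the graph of $S$ is dense in $H^{-s}\times H^{-s}$ for $s>1/2$. Known instability results in negative Sobolev spaces give loss of continuity or norm inflation (see e.g. \cite{CDS12,Oh17}), whereas here the outcome is prescribed. The conclusion of Theorem~\ref{theo:main} is false for $s=0$, since $S$ is continuous on $L^2$.
\end{remark}

\begin{remark}
In the focusing case, it is part of the statement that every compact subset of $L^2$ has a translate which consists of scattering data.
\end{remark}

Large mass is not needed if $S$ is iterated.

\begin{theorem}\label{theo:small}
Let $d,\mu,\Phi,\K,m,\eps$ be as in Theorem~\ref{theo:main}. There exist $w\in{\mathcal S}(\R^d)$ and $T>0$ such that for all sufficiently large $n$, with $\eta=(T/n)^{d/4}$,
\begin{equation*}
 \left\|\frac1\eta S^{kn}\big(\eta(w+f)\big)-w-\Phi^k(f)\right\|<\eps,\quad \forall f\in\K,\ 1\le k\le m.
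\end{equation*}
\end{theorem}

\begin{remark}
The base point $\eta w$ goes to zero in ${\mathcal S}(\R^d)$ as $n\to\infty$. By the lens transform (see \cite[\S2]{Ca09}), the flow at time $4\pi$ of
\begin{equation*}
 i\d_t v+\frac12\Delta v=\frac{|x|^2}{2}v+\mu|v|^{4/d}v
\end{equation*}
is $\F S^4\F^{-1}$, where $\F$ is the Fourier transform. Theorem~\ref{theo:small} therefore applies to the small solutions of this equation, which for $d=2$ is the Gross--Pitaevskii equation in a harmonic trap.
\end{remark}

The same behavior occurs near a generic orbit. Write $\tau_yf=f(\cdot-y)$.

\begin{corollary}\label{cor:generic}
Let $d\ge2$, $\mu=1$, and let $\K$ be the closed unit ball of a finite dimensional subspace of $L^2$. For all $u$ in a dense $G_\delta$ subset of $L^2$, the maps
\begin{equation*}
 f\mapsto \frac1\eta\,\tau_{-y}\Big(S^n(u+\eta\tau_yf)-S^n(u)\Big),\quad n\ge1,\ \eta>0,\ y\in\R^d,
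\end{equation*}
are dense in $\{\Phi\in C(\K;L^2)\ ;\ \Phi(0)=0\}$.
\end{corollary}

\begin{remark}
Theorem~\ref{theo:small} is an infinite dimensional $C^0$ form of universality in the sense of Turaev \cite{Tu03}, which means that renormalized iterates approximate all maps. That property is known near a generic elliptic point of an area preserving map \cite{GT10}, for the trajectories of certain steady Euler flows \cite{BFP23}, and for a family of models of celestial mechanics \cite{GM26}. For evolution equations, Tao \cite{Ta17} and Torres de Lizaur \cite{TL22} realize large classes of flows in nonlinear wave equations and in Euler equations, with a potential or a manifold chosen according to the flow. Computation by nonlinear Schr\"odinger waves, followed by a trained readout, is studied numerically in \cite{MPC20}. In the above results the equation is fixed, and only the base point depends on $\Phi$.
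\end{remark}

\begin{remark}
These are approximation results over finitely many iterates. They give no bound on $\|w\|$, and no exact invariant set. We leave open the case $d=1$, and the range $0<s\le1/2$ in Theorem~\ref{theo:main}.
\end{remark}

The proofs have three parts. In \S\ref{sec:reduc}, we show that it is enough to approximate compositions of unitary operators with one family of nonlinear maps. The passage from one nonlinear gate to all polynomial Hamiltonians follows an idea of Lloyd and Braunstein \cite{LB99}, and the symplectic constraint is removed by oscillations of the kind used by Nash \cite{Na54}. In \S\ref{sec:wave}, which contains the main analytic step, we construct Gaussian random waves which act as potentials. Their mass is unbounded, but one of their Strichartz norms is bounded. In \S\ref{sec:end}, we obtain all unitary operators from these potentials, and prove Theorem~\ref{theo:main}. The use of instantaneous phases and of dilations there comes from bilinear control theory \cite{DN25,BP1,BP2}. See \cite{BCP25,Ne26} for recent nonlinear results in that theory, where the potential is an external control. Theorem~\ref{theo:small} and Corollary~\ref{cor:generic} are proved in \S\ref{sec:small}. An appendix contains a lemma on self-adjoint operators.

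\section{Reduction of the problem}
\label{sec:reduc}

From now on, $d\ge2$ and $s>1/2$ are fixed, and $\alpha=4/d\le2$. The scalar product of $L^2$ is linear in its first argument.

\subsection{Perturbation of solutions}

Let $(\gamma,\rho)=(3,6)$ if $d=2$, and $\gamma=\rho=2+\alpha$ if $d\ge3$. On a time interval $I$ with left endpoint $t_0\ge-\infty$, set
\begin{equation*}
 X=L^\gamma_tL^\rho_x,\quad N=L^{\gamma/(1+\alpha)}_tL^{\rho/(1+\alpha)}_x,\quad Y=X\cap C_b(I;L^2),
\end{equation*}
and $\Gamma F(t)=\int_{t_0}^tU_0(t-t')F(t')dt'$. The inequalities of H\"older and Strichartz (see e.g. \cite{Caz03}) give, uniformly in $I$,
\begin{equation*}
 \big\||b|^\alpha v\big\|_N\le\|b\|_X^\alpha\|v\|_X,\quad \|U_0(\cdot)f\|_Y\le C\|f\|,\quad \|\Gamma F\|_Y\le C\|F\|_{N+L^1L^2}.
\end{equation*}
Solutions are always understood in $Y$. We write $\|f\|_*=\|U_0(\cdot)f\|_{X(\R)}$. The next lemma is standard. What matters below is that its constants involve no $L^2$ norm.

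\begin{lemma}\label{lem:stab}
For each $L>0$ there exist $\eps_L,C_L>0$ with the following property. Let $F(t,x,z)$ be measurable, with
\begin{equation*}
 |F(t,x,z)-F(t,x,z')|\le\Big(a(t)+L\big(|b(t,x)|+|z|+|z'|\big)^\alpha\Big)|z-z'|.
\end{equation*}
Let $\tilde v\in Y$ satisfy $F(\tilde v)\in N+L^1L^2$, and assume $\|a\|_{L^1}+\|b\|_X+\|\tilde v\|_X\le L$. If $f\in L^2$ and
\begin{equation*}
 e:=\|\tilde v-U_0(\cdot)f+i\Gamma F(\tilde v)\|_Y\le\eps_L,
\end{equation*}
then $v=U_0(\cdot)f-i\Gamma F(v)$ has a unique solution in $Y$, and $\|v-\tilde v\|_Y\le C_Le$.
\end{lemma}

\begin{proof}
Given $\delta>0$, split $I$ into intervals $I_j$, whose number depends only on $L$ and $\delta$, on which $\|a\|_{L^1}+\|b\|_X^\alpha+\|\tilde v\|_X^\alpha\le\delta$. The map $r\mapsto F(\tilde v+r)-F(\tilde v)$ has Lipschitz constant $O((1+L)\delta)$, from the ball of radius $\delta^{1/\alpha}$ in $Y(I_j)$ to $N+L^1L^2$. For $\delta$ small, we solve for $r=v-\tilde v$ by contraction on the successive intervals, and obtain $\|r\|_{Y(I_j)}\le C^je$.
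\end{proof}

Take $F(z)=g(z+U_0(t)r)$ and $\tilde v=0$. If $\|U_0(\cdot)r\|_{X(I)}$ is small, we find that $u=U_0(\cdot)r-i\Gamma g(u)$ has a solution on $I$, with
\begin{equation}\label{eq:linear}
 \|u-U_0(\cdot)r\|_{Y(I)}\le C\|U_0(\cdot)r\|_{X(I)}^{1+\alpha}.
\end{equation}
Such data are provided by the dilations in one variable,
\begin{equation*}
 D_\lambda f(x_1,x')=\lambda^{1/2}f(\lambda x_1,x').
\end{equation*}

\begin{lemma}\label{lem:park}
For all $f\in L^2$, $\|D_\lambda f\|_*+\|D_\lambda f\|_{H^{-s}}\to0$ as $\lambda\to\infty$. Hence, given $\eps>0$ and a finite dimensional $E\subset L^2$, there are subspaces of $E^\perp$, of any finite dimension, on which $\|h\|_*+\|h\|_{H^{-s}}\le\eps\|h\|$.
\end{lemma}

\begin{proof}
The limit in $H^{-s}$ is clear. For the other one, we may assume that $f$ is a product of Schwartz functions of one variable. Interpolate between the dispersive estimate and the $L^2$ bound. Since $\gamma(1-2/\rho)=4/d$,
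\begin{equation*}
 \|D_\lambda f\|_*^\gamma\lesssim\int_\R\left(\lambda\langle\lambda^2t\rangle^{-1}\langle t\rangle^{1-d}\right)^{2/d}dt\lesssim\lambda^{-2/d}\log\lambda .
\end{equation*}
For the last claim, apply $D_\lambda$ to a subspace of large finite dimension, and intersect with $E^\perp$.
\end{proof}

\subsection{Limits of maps}

A \emph{map} will mean a continuous map from an open subset of $L^2$ to $L^2$. Examples are $S$, and the flow $\NL_t$ of \eqref{eq:nls} at time $t$. We write $\Psi_n\to\Psi$ if, whenever $f_n\to f$ with $f$ in the domain of $\Psi$, $\Psi_n(f_n)$ is defined for large $n$ and converges to $\Psi(f)$. This convergence is uniform on compact subsets of the domain of $\Psi$, and passes to compositions. For unitary operators, it is strong convergence.

The smallest class which contains a class $\G$ and is stable under such limits is denoted by $\overline\G$. If $\G$ is stable under composition, then so is $\overline\G$, as one sees by treating one factor at a time. Finally, we set
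\begin{equation*}
 \Psi^{[w]}(f)=\Psi(w+f)-w.
\end{equation*}

\begin{definition}
Let ${\mathcal M}$ be a family of maps. We say that $\Psi\in\A({\mathcal M})$ if for all $m\ge1$, $\eps>0$, and every compact subset $\K$ of the domain of $\Psi^m$, there exist $\Theta\in{\mathcal M}$ and $w\in L^2$ such that $\|w\|_{H^{-s}}<\eps$ and
\begin{equation*}
 \sup_{f\in\K}\big\|(\Theta^{[w]})^k(f)-\Psi^k(f)\big\|<\eps,\quad 1\le k\le m.
\end{equation*}
\end{definition}

By continuity and compactness, $w$ can then be chosen in ${\mathcal S}(\R^d)$. Theorem~\ref{theo:main} states that $\A(\{S\})$ contains all continuous maps $L^2\to L^2$. Since $(\Theta^{[w]})^{[w']}=\Theta^{[w+w']}$, each class $\A=\A({\mathcal M})$ satisfies
\begin{equation}\label{eq:closed}
 \Psi_n\in\A,\quad w_n\in L^2,\quad \|w_n\|_{H^{-s}}\to0,\quad \Psi_n^{[w_n]}\to\Psi\quad\Longrightarrow\quad\Psi\in\A.
\end{equation}
In particular, $\overline\A=\A$.

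\subsection{A criterion for universality}

\begin{proposition}\label{prop:crit}
Let $(\Theta_\tau)_{\tau>0}$ be norm preserving maps such that:
\begin{itemize}
\item[(H1)] For fixed $\tau$, $\Theta_\tau^{[r_n]}\to\Theta_\tau$ whenever $\|r_n\|_*\to0$.
\item[(H2)] There exist a unit vector $\varphi$ and $c\in\R\setminus\{0\}$ such that, for $z$ in any bounded subset of $\C$, $h\perp\varphi$, and $\tau+\|h\|$ small, $\Theta_\tau(z\varphi+h)$ is defined, and
\begin{equation*}
 \langle\Theta_\tau(z\varphi+h),\varphi\rangle=z-ic\tau|z|^\alpha z+O\big(\tau^2+\|h\|^2\big).
\end{equation*}
\end{itemize}
If $\A=\A({\mathcal M})$ contains the class $\G_1$ of all finite compositions of unitary operators and of maps $\Theta_\tau$, then it contains every continuous map $\Phi:L^2\to L^2$.
\end{proposition}

\begin{proof}
Given orthonormal vectors $e_1,\dots,e_\ell$, called \emph{modes}, we use the coordinates $z_j=\langle f,e_j\rangle=x_j+iy_j$. A transformation of $\C^\ell$ acts on $L^2$ by leaving the orthogonal component unchanged.
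\smallbreak

\noindent{\bf Step 1: a nonlinear map on one mode.} We show that for any mode $e$ and $t>0$, the map $z\mapsto e^{-ict|z|^\alpha}z$ belongs to $\overline{\G_1}$. We call it a \emph{Kerr gate}.

Let $J:L^2\to L^2$ be a linear isometry. We first check that
\begin{equation*}
 \Theta_{\tau,J}:=J\Theta_\tau J^*+(1-JJ^*)\in\overline{\G_1}.
\end{equation*}
Take increasing finite dimensional spaces $E_n$ and $F_n$, with unions dense in $L^2$ and $(JL^2)^\perp$ respectively. By Lemma~\ref{lem:park}, there is a unitary $U_n$ such that $U_nJ=1$ on $E_n$, and $\|U_nh\|_*\le\|h\|/n$ on $F_n$. Then $U_nJ\to1$ and $U_n^{-1}\to J$ strongly, and $\|U_nh\|_*\to0$ for all $h\perp JL^2$. If $f_n\to Jf+h$, with $f$ in the domain of $\Theta_\tau$, then (H1) gives
\begin{equation*}
 \Theta_\tau(U_nf_n)=\Theta_\tau(f)+U_nh+o(1).
\end{equation*}
Therefore $U_n^{-1}\Theta_\tau U_n\to\Theta_{\tau,J}$.

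Now choose mutually orthogonal infinite dimensional closed subspaces $H_k\subset e^\perp$, and isometries $J_k$ with $J_k\varphi=e$ and $J_k\varphi^\perp=H_k$. Let $f_n\to f$, and apply successively to $f_n$ the maps $\Theta_{t/n,J_k}$, $n<k\le2n$. Each of them changes only the components along $e$ and in $H_k$. The components $h_k\in H_k$ of $f_n$ satisfy $\sum_{k>n}\|h_k\|^2\to0$. By (H2), the coordinate along $e$ follows the Euler scheme for $i\dot z=c|z|^\alpha z$, with errors whose sum tends to zero. It therefore converges to $e^{-ict|z|^\alpha}z$, where $z=\langle f,e\rangle$. This limit has modulus $|z|$ and the total norm is conserved, so the final component in $\bigoplus_{n<k\le2n}H_k$ tends to zero. The compositions thus converge to the Kerr gate.
\smallbreak

\noindent{\bf Step 2: translations.} Let $\G_2$ consist of the finite compositions of Kerr gates, of unitary operators acting on finitely many modes, and of translations $f\mapsto f+a$. All the factors of a given $\Psi\in\G_2$ act in one finite dimensional space $E$. Choose unit vectors $e_n\perp E$ with $n\|e_n\|_{H^{-s}}\to0$. Replace each translation $f\mapsto f+a$ by the unitary operator $\exp B_n$, where
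\begin{equation*}
 B_nf=\frac1n\big(\langle f,e_n\rangle a-\langle f,a\rangle e_n\big).
\end{equation*}
This gives $\Psi_n\in\overline{\G_1}\subset\A$. We have $(\exp B_n)^{[ne_n]}(f)=f+a+O(1/n)$ on bounded sets, and the other factors commute with the translation by $ne_n$. Hence $\Psi_n^{[ne_n]}\to\Psi$, and \eqref{eq:closed} shows that $\overline{\G_2}\subset\A$.
\smallbreak

\noindent{\bf Step 3: Hamiltonian flows.} Let $\Q$ be the set of real $C^2$ functions $H$ of finitely many modes such that the flow of $\dot x_j=\d_{y_j}H$, $\dot y_j=-\d_{x_j}H$ belongs to $\overline{\G_2}$ at each positive time. By the Lie--Trotter formula, $\Q$ is a convex cone. It is closed under $C^2_{\rm loc}$ limits. It is stable under composition with any symplectic diffeomorphism which belongs to $\overline{\G_2}$ together with its inverse. On one mode $z=x+iy$, it contains the affine functions, $\pm|z|^2$, and, with $\beta=1+\alpha/2>1$,
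\begin{equation*}
 c\,|z+Re^{i\theta}|^{2\beta}=c\sum_{j,k\ge0}\binom\beta j\binom\beta kR^{2\beta-j-k}e^{-i(j-k)\theta}z^j\bar z^k\qquad(|z|<R).
\end{equation*}
Average in $\theta$ with the nonnegative weights $1\pm\sin2\theta$ and $1\pm\cos\theta$. Up to affine functions and multiples of $|z|^2$, the results are respectively
\begin{equation*}
 \pm2c\binom\beta2R^{2\beta-2}xy+O(R^{2\beta-4})\quad;\quad
 \pm c\beta\binom\beta2R^{2\beta-3}x|z|^2+O(R^{2\beta-4}),
\end{equation*}
in $C^2_{\rm loc}$. Letting $R\to\infty$, we find that $\pm xy$ and $\pm x|z|^2$ are in $\Q$. The first two generate the maps $(x,y)\mapsto(\lambda x,y/\lambda)$. Composing the last two with these maps and letting $\lambda\to\infty$, we get $\pm x^3\in\Q$.

Cubes of affine functions span the polynomials of degree at most three. Using real rotations and translations, we see that all such polynomials in $(x_1,x_2,\dots)$ are in $\Q$. Multiplying $z_k$ by $i$, we get $\pm y_kx_ix_j\in\Q$ for $k\ne i,j$. At time one, the flow of $y_kx_ix_j$ replaces $x_k$ by $x_k+x_ix_j$ and fixes the other $x$ coordinates. Hence, if $M(x)$ is a monomial not involving $x_k$ and $\pm x_kM\in\Q$, then $\pm x_ix_jM\in\Q$. By induction on the degree, all polynomials in $x$ are in $\Q$. By approximation, \emph{$\Q$ contains every smooth function of finitely many modes which depends on at most one of the two real coordinates of each mode}.
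\smallbreak

\noindent{\bf Step 4: arbitrary maps.} Let $\Phi,\K,m,\eps$ be given. If finite rank orthogonal projections $\Pi_n$ converge strongly to $1$, then $\Pi_n\Phi\Pi_n\to\Phi$. We can thus find such a projection $\Pi$, with range $E\simeq\C^\ell$, and a smooth $\phi:E\to E$, such that
\begin{equation}\label{eq:finite}
 \|\phi^k(\Pi f)-\Phi^k(f)\|+\|f-\Pi f\|<\eps/2,\quad\forall f\in\K,\ 1\le k\le m.
\end{equation}
Introduce a \emph{bank} of $4\ell$ auxiliary modes, whose coordinates are initially zero. Denote by $q+ip\in\C^{2\ell}$ the coordinates of the first $2\ell$ of them. The time-one flows of $\sum x_jp_j$ and of $\sum y_jp_{\ell+j}$ leave $z=x+iy\in E$ unchanged, keep $p=0$, and produce $q=(x,y)$. Next, let $(x_0,y_0)$ be the coordinates of any mode other than these $2\ell$, and let $A$ be smooth. The Hamiltonians $A(q)y_0$, $-A(q)x_0$ and $-A(q)$ fix $q$, and give
\begin{equation}\label{eq:shears}
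\begin{aligned}
 (x_0,y_0,p)&\mapsto(x_0+A(q),\,y_0,\,p-y_0\nabla A(q)),\\
 (x_0,y_0,p)&\mapsto(x_0,\,y_0+A(q),\,p+x_0\nabla A(q)),\\
 (x_0,y_0,p)&\mapsto(x_0,\,y_0,\,p+\nabla A(q)).
\end{aligned}
\end{equation}
Since $q$ records the initial value of $z$, the first two operations allow us to replace $z$ by $\phi(z)$. After this, $p=b(q)$ for some smooth function $b$.

It remains to erase $q$ and $p$. Let $\delta>0$. For each $j\le2\ell$, take an unused mode of the bank. By \eqref{eq:shears}, set first $y_0=2\delta b_j(q)\cos(q_j/\delta^2)$, which does not change $p$, and then $x_0=\delta\sin(q_j/\delta^2)$. This changes $p_j$ into
\begin{equation*}
 b_j(q)\big(1-2\cos^2(q_j/\delta^2)\big)=-b_j(q)\cos(2q_j/\delta^2).
\end{equation*}
The third operation, with $A=\frac{\delta^2}2\sum_jb_j(q)\sin(2q_j/\delta^2)$, then gives $p=O(\delta^2)$. Finally, apply $(q,p)\mapsto(\delta q,p/\delta)$. Altogether, $(z,0)$ is sent to $(\phi(z),O(\delta))$, uniformly for bounded $z$.

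Now use $m$ banks. Let $\Psi\in\overline{\G_2}$ be the above map, acting on $E$ and the first bank, followed by a cyclic permutation of the banks. Then $\Psi^k(z,0)=(\phi^k(z),O(\delta))$ for $k\le m$. Fix $\delta$ so that the error is less than $\eps/4$ on $\Pi\K$. By continuity, it is less than $\eps/2$ if the initial auxiliary coordinates are small enough. This holds for all $f\in\K$ if the auxiliary modes are taken far enough along an orthonormal sequence of $E^\perp$. By \eqref{eq:finite}, $\|\Psi^k(f)-\Phi^k(f)\|<\eps$ on $\K$ for $k\le m$. Since $\Psi\in\A$, and $\K,m,\eps$ are arbitrary, $\Phi\in\A$.
\end{proof}

\section{Construction of the background wave}
\label{sec:wave}

Let $\psi\ne0$ with $\widehat\psi\in C_c^\infty(\R^d)$, and let $\nu\in C_c^\infty(\R^d\setminus\{0\})$ be a probability density. Set
\begin{equation*}
 B(x)=\int_\R\int_{\R^d}|\psi(x-r\xi)|^2\nu(\xi)\,d\xi\,dr .
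\end{equation*}
This is the convolution of $|\psi|^2$ with a nonnegative function bounded by $C|x|^{1-d}$. Since $\psi$ is analytic, it is nonzero almost everywhere. Thus $B$ is smooth, and $0<B\lesssim\langle x\rangle^{1-d}$. For $0\le\chi\in C_c^\infty(\R)$, define
\begin{equation*}
 \sigma(t,x)=\big(\chi(t)B(x)\big)^{1/2}\quad;\quad G(t,x,z)=\E\,g\big(z+\sigma(t,x)Z\big),
\end{equation*}
where $Z$ is a standard complex Gaussian variable.

\begin{proposition}\label{prop:wave}
We have $\sigma\in X(\R)$. Let ${\mathcal T}$ be a finite set of times outside the support of $\chi$. There exist $w_n\in L^2$ such that, with $W_n=U_0(\cdot)w_n$:\\
$1.$ $\|w_n\|_{H^{-s}}\to0$, and $\|\langle x\rangle^{-1}W_n(t)\|\to0$ for $t\in{\mathcal T}$.\\
$2.$ $(W_n)$ is bounded in $X(\R)$.\\
$3.$ For every interval $I$ and every $v\in X(I)$,
\begin{equation*}
 \big\|\Gamma\big(g(v+W_n)-G(v)\big)\big\|_{Y(I)}\to0.
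\end{equation*}
\end{proposition}

\begin{proof}
For $K$ large, let $\psi_{\theta,\xi}=U_0(-\theta)(e^{iK\xi\cdot x}\psi)$. This wave packet crosses the origin at time $\theta$, with velocity $K\xi$:
\begin{equation}\label{eq:packet}
 |U_0(t)\psi_{\theta,\xi}|(x)=|U_0(t-\theta)\psi|\big(x-K(t-\theta)\xi\big).
\end{equation}
Let ${\mathcal W}$ be a complex white noise on $\R\times\R^d$, and set
\begin{equation*}
 w_K=\int\big(K\chi(\theta)\nu(\xi)\big)^{1/2}\psi_{\theta,\xi}\,d{\mathcal W}(\theta,\xi)\quad;\quad W_K=U_0(\cdot)w_K .
\end{equation*}
The frequencies of these packets are of size $K$. At a fixed time $t\notin\operatorname{supp}\chi$, \eqref{eq:packet} gives $\|\langle x\rangle^{-1}U_0(t)\psi_{\theta,\xi}\|\lesssim1/K$. Therefore,
\begin{equation}\label{eq:moments}
 \E\|w_K\|_{H^{-s}}^2\lesssim K^{1-2s}\quad;\quad\E\|\langle x\rangle^{-1}W_K(t)\|^2\lesssim K^{-1},\quad t\in{\mathcal T}.
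\end{equation}

\noindent{\bf The covariance.} $W_K$ is a centered, circularly symmetric Gaussian field. With the change of variable $r=K(t-\theta)$, its variance is
\begin{align*}
 \sigma_K^2(t,x)&=\int_\R\chi(t-r/K)J_K(r,x)\,dr,\\
 J_K(r,x)&=\int|U_0(r/K)\psi|^2(x-r\xi)\,\nu(\xi)\,d\xi.
\end{align*}
The functions $|U_0(t)\psi|^2$ are bounded in $L^1\cap L^\infty$, uniformly in $t$. By Young's inequality,
\begin{equation*}
 \|J_K(r)\|_{L^p}\lesssim\langle r\rangle^{-d(1-1/p)},\quad1\le p\le\infty .
\end{equation*}
This bound is integrable in $r$ for $p=\infty$. It is also integrable for $p=\rho/2$, since $d(1-2/\rho)$ equals $4/3$ if $d=2$, and $2d/(d+2)>1$ if $d\ge3$. For fixed $r$, $J_K(r)$ converges in every $L^p$ to $\int|\psi|^2(\cdot-r\xi)\nu(\xi)d\xi$. By Minkowski's inequality and dominated convergence, $\sigma_K^2\to\sigma^2$ pointwise and in $L^{\gamma/2}_tL^{\rho/2}_x$. Since $\gamma\le\rho$, we infer
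\begin{equation}\label{eq:variance}
 \sigma_K\to\sigma\ \text{ in }X(\R)\quad;\quad\E\|W_K\|_{X(\R)}^\gamma\lesssim\|\sigma_K\|_{X(\R)}^\gamma\lesssim1.
\end{equation}
Now fix $(t,x)$ and $(t',x')$ with $t\ne t'$. For each $\theta$, one of $|t-\theta|$ and $|t'-\theta|$ is at least $|t-t'|/2$. By \eqref{eq:packet}, the covariance of $W_K(t,x)$ and $W_K(t',x')$ is $O(K^{-\infty})$. Hence
\begin{equation}\label{eq:law}
 \big(W_K(t,x),W_K(t',x')\big)\to\big(\sigma(t,x)Z,\sigma(t',x')Z'\big)\quad\text{in law},
\end{equation}
where $Z'$ is an independent copy of $Z$.
\smallbreak

\noindent{\bf Compactness.} Let $I=\R$ and $Q_R=\{|t|+|x|\le R\}$. We claim that $\Gamma:L^2(Q_R)\to Y$ is compact. Consider the operator on $L^2(Q_R)$ with kernel $U_0(t-t')$. The part $|t-t'|\ge\delta$ has a bounded kernel, and the rest has norm at most $2\delta$, so this operator is compact. By the $TT^*$ argument, $e\mapsto\int_{-\infty}^tU_0(-t')e(t')dt'$ is compact from $L^2(Q_R)$ to $L^2$ for each $t$. These operators are norm continuous in $t$, and constant for $\pm t\ge R$. Thus $\Gamma e_n\to0$ in $L^\infty L^2$ if $e_n\rightharpoonup0$. Convergence in $X$ follows by interpolation with a Strichartz bound whose time exponent lies in $]2,\gamma[$.
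\smallbreak

\noindent{\bf Averaging.} Fix $v\in X(\R)$. Let $\zeta\in C_c^\infty(\C;[0,1])$ be equal to one near zero, and split $g=g_R+g^R$, with $g_R={\mathbf 1}_{Q_R}(t,x)\zeta(z/R)g(z)$. The functions
\begin{equation*}
 e_K=g_R(v+W_K)-\E\,g_R(v+\sigma Z)
\end{equation*}
are uniformly bounded, and supported in $Q_R$. By \eqref{eq:law} and dominated convergence, $\E|\langle e_K,h\rangle_{L^2(Q_R)}|^2\to0$ for all $h\in L^2(Q_R)$. A compact operator on a Hilbert space is a norm limit of finite rank operators, so $\E\|\Gamma e_K\|_Y\to0$.

For the other part, note that $\E\|F\|_N\le\|(\E|F|^2)^{1/2}\|_N$ for any random function $F$, because $N=L^1L^2$, or $N=L^p_{t,x}$ with $p\le2$. At each point, $W_K$ has the law of $\sigma_KZ$. Moreover $|g^R(z)-g^R(z')|\lesssim(|z|+|z'|)^\alpha|z-z'|$. Using \eqref{eq:variance}, we obtain
\begin{equation*}
 \limsup_{K\to\infty}\E\|g^R(v+W_K)\|_N\le\Big\|\big(\E|g^R(v+\sigma Z)|^2\big)^{1/2}\Big\|_N .
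\end{equation*}
The right hand side also bounds $\|\E\,g^R(v+\sigma Z)\|_N$. It tends to zero as $R\to\infty$ by dominated convergence, since $(|v|+\sigma)^{1+\alpha}\in N$. We have proved
\begin{equation}\label{eq:average}
 \E\big\|\Gamma\big(g(v+W_K)-G(v)\big)\big\|_{Y(\R)}\to0.
\end{equation}

\noindent{\bf Choice of a realization.} Along some sequence $K\to\infty$, the norms in \eqref{eq:moments} and \eqref{eq:average} tend to zero almost surely, for all $v$ in a countable dense subset of $X(\R)$. By \eqref{eq:variance} and Fatou's lemma, $\liminf\|W_K\|_X<\infty$ almost surely along this sequence. Choosing a realization and a further subsequence, we get the first two points, and the third one for $I=\R$ and a dense set of $v$. It extends to all $v$, because $v\mapsto g(v+W_n)-G(v)$ is Lipschitz from bounded subsets of $X$ to $N$, uniformly in $n$. Finally, changing the lower limit in $\Gamma$ from $-\infty$ to $t_0$ subtracts a free solution whose data tend to zero.
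\end{proof}

We will use pulses of short duration. Let $\kappa=(1+\alpha/2)\E|Z|^\alpha$. We call
\begin{equation*}
 V=\mu\kappa B^{\alpha/2}
\end{equation*}
an \emph{elementary potential}. It is smooth, and $|V|\lesssim\langle x\rangle^{-2(d-1)/d}\le\langle x\rangle^{-1}$. Given $t_0\in\R$ and $\tau>0$, choose $\chi=\chi_\tau$ supported in $]t_0,t_0+\tau[$, such that $a_\tau:=\chi_\tau^{\alpha/2}$ has integral one. The corresponding function $G_\tau$ equals $g$ outside this time interval. Uniformly in $\tau$,
\begin{align}
 |G_\tau(t,x,z)-G_\tau(t,x,z')|&\lesssim\big(a_\tau(t)+(|z|+|z'|)^\alpha\big)|z-z'|,\label{eq:Glip}\\
 |G_\tau(t,x,z)-a_\tau(t)V(x)z|&\lesssim|z|^{1+\alpha}.\label{eq:Glin}
\end{align}
The first estimate is clear. For the second, note that $a_\tau V=\mu\kappa\sigma^\alpha$, so by homogeneity we may assume $\sigma=1$. The function $z\mapsto\E\,g(z+Z)$ is smooth and commutes with rotations, hence equals $\mu\kappa z+O(|z|^3)$ near zero. It is $O(|z|^{1+\alpha})$ at infinity, and $1+\alpha\le3$.

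\begin{lemma}\label{lem:potentials}
Let $c_0>0$. Consider the finite sums of elementary potentials and of constants in $c_0\Z$. The smallest set ${\mathcal V}$ which contains them and is stable under bounded almost everywhere limits of sequences is $L^\infty(\R^d;\R)$.
\end{lemma}

\begin{proof}
The set ${\mathcal V}$ is stable under sums. Let $e$ be a unit vector in $\R^d$, and take $\psi(x)=\psi_1(x\cdot e)\psi_2(x^\perp)$, where $\|\psi_1\|_{L^2(\R)}=1$ and $x^\perp$ is the projection of $x$ on $e^\perp$. As $\nu$ concentrates at $e$, $B$ converges boundedly to $|\psi_2(x^\perp)|^2$. Varying $\psi_2$, we see that $\mu h(x^\perp)\in{\mathcal V}$ for all bounded continuous $h\ge0$. Since $d\ge2$, this includes $\mu A(1+\cos(k\cdot x+\theta))$ for all $A\ge0$, $k\in\R^d$ and $\theta\in\R$. Adding elements of $c_0\Z$, we obtain all constants, and then all real trigonometric polynomials. The lemma follows.
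\end{proof}

\section{End of the proof of Theorem~\ref{theo:main}}
\label{sec:end}

In this section, $\A=\A(\{S\})$. A \emph{circuit} $\cc$ consists of times $t_1<\dots<t_\ell$ and unitary operators $U_1,\dots,U_\ell$, called its gates. We solve \eqref{eq:nls} between these times, with $u(t_j^+)=U_ju(t_j^-)$, and denote the resulting scattering operator by $S_\cc$. A set of unitary operators is \emph{admissible} if $S_\cc\in\A$ for every circuit with gates in this set.

\begin{lemma}\label{lem:masks}
The set of operators $e^{-iV}$, with $V$ an elementary potential, is admissible.
\end{lemma}

\begin{proof}
We argue by induction on the number of gates, starting from $S\in\A$. Let $\cc$ be a circuit with such gates, for which $S_\cc\in\A$. Let $\cc'$ be obtained by adding the gate $e^{-iV}$ at a new time $t_0$. Take $\tau$ so small that $[t_0,t_0+\tau]$ contains no time of $\cc$, and define $S_{\cc,\tau}$ like $S_\cc$, with $G_\tau$ in place of $g$.

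Apply Proposition~\ref{prop:wave}, with ${\mathcal T}$ the set of times of $\cc$. A function $u=W_n+v_n$ is a solution for $\cc$ if and only if
\begin{equation*}
 i\d_tv_n+\frac12\Delta v_n=g(v_n+W_n)\quad;\quad v_n(t_j^+)=U_jv_n(t_j^-)+(U_j-1)W_n(t_j).
\end{equation*}
The last term tends to zero in $L^2$, since $|U_j-1|\lesssim\langle x\rangle^{-1}$. Let $v$ be a global solution of the problem defining $S_{\cc,\tau}$. On each of the intervals determined by the $t_j$, use Lemma~\ref{lem:stab} with $F(z)=g(z+W_n)$ and $\tilde v=v$. The constant $L$ is independent of $n$ by the second point of the proposition, and the error tends to zero by the third. Thus $S_\cc^{[w_n]}\to S_{\cc,\tau}$, and $S_{\cc,\tau}\in\A$ by \eqref{eq:closed}.

It remains to see that the flow associated to $G_\tau$ over $[t_0,t_0+\tau]$ converges to $e^{-iV}$ as $\tau\to0$, for then $S_{\cc,\tau}\to S_{\cc'}$. For $f\in C_c^\infty(\R^d)$, set
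\begin{equation*}
 \tilde v(t)=\exp\Big(-iV\int_{t_0}^ta_\tau\Big)f.
\end{equation*}
By \eqref{eq:Glin}, $\tilde v$ solves the equation up to $O(\tau)$ in $L^1L^2$, and $\|\tilde v\|_X\to0$. By \eqref{eq:Glip}, Lemma~\ref{lem:stab} applies for small $\tau$, with $L$ independent of $\tau$ and $f$. So for all data $f'$ within a fixed distance of $f$, the solution exists, and its final value is within $C\|f'-f\|+o(1)$ of $e^{-iV}f$. We conclude by density.
\end{proof}

\begin{lemma}\label{lem:unitary}
The set of all unitary operators is admissible.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a maximal admissible set $\U$ containing that of Lemma~\ref{lem:masks}. It contains the identity. Suppose that $U$ is unitary, and that
\begin{equation*}
 U_n'\NL_{\tau_n}U_n\to U,\quad\text{with }U_n,U_n'\in\U,\quad0<\tau_n\to0.
\end{equation*}
In any circuit, we can replace a gate $U$ at time $t_j$ by $U_n$ at $t_j$ and $U_n'$ at $t_j+\tau_n$, and the scattering operators converge. By maximality, $U\in\U$. In particular, $\U$ is stable under products, and under strong limits which are unitary. By Lemma~\ref{lem:potentials} with $c_0=2\pi$, it contains the multiplication by any function of modulus one.

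Let $M_\beta=e^{i\beta x_1^2/2}$. The lens transform in the variable $x_1$ reads
\begin{equation*}
 U_0(t)M_\beta=M_{\ell\beta}D_\ell\,e^{i\frac t2(\ell\d_1^2+\Delta_{x'})},\quad\ell=\frac1{1+\beta t}>0.
\end{equation*}
Fix $\lambda>0$, and take $\beta=(\lambda^{-1}-1)/\tau$. For $t\in[0,\tau]$, $\ell$ stays between $1$ and $\lambda$. Hence $\|U_0(\cdot)M_\beta f\|_{X([0,\tau])}\to0$ as $\tau\to0$, first for $f\in{\mathcal S}(\R^d)$, and then uniformly on compact subsets of $L^2$. By \eqref{eq:linear}, $M_{-\lambda\beta}\NL_\tau M_\beta\to D_\lambda$, so $D_\lambda\in\U$. Next, Lemma~\ref{lem:park} and \eqref{eq:linear} give
\begin{equation*}
 D_{1/\lambda}\,\NL_{1/\lambda^2}\,D_\lambda\to e^{\frac i2\d_1^2}\quad\text{as }\lambda\to\infty.
\end{equation*}
The same holds in each variable, so $\U$ contains
\begin{equation*}
 U_0(1)=e^{-id\pi/4}e^{i|x|^2/2}\,\F\,e^{i|x|^2/2}.
\end{equation*}
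It therefore contains $\F$, $\F^{-1}=\F^3$, and all Fourier multipliers of modulus one. By Trotter's formula, it contains $e^{i(a(x)+b(-i\nabla))}$ for real $a,b\in L^\infty$. By Lemma~\ref{lem:sa}, it contains $e^{iA}$ for every bounded self-adjoint $A$, that is, every unitary operator.
\end{proof}

We apply Proposition~\ref{prop:crit} to $\Theta_\tau=U_0(-\tau)\NL_\tau$. These maps preserve the norm, and (H1) follows from Lemma~\ref{lem:stab} with $F(z)=g(z+U_0(t)r_n)$.

To check (H2), let $\varphi$ be a normalized Gaussian, and $\varphi_t=U_0(t)\varphi$. By Lemma~\ref{lem:stab}, the solution with data $z\varphi+h$ is $u=z\varphi_t+r$, with $\|r\|_{Y([0,\tau])}\lesssim\tau+\|h\|$. We have
\begin{equation*}
 \langle\Theta_\tau(z\varphi+h),\varphi\rangle=z-i\int_0^\tau\langle g(u),\varphi_t\rangle dt\quad;\quad|g(u)-g(z\varphi_t)|\lesssim|r|+|r|^{1+\alpha}.
\end{equation*}
The term $g(z\varphi_t)$ contributes $c\tau|z|^\alpha z+O(\tau^2)$ to the integral, with $c=\mu\int|\varphi|^{2+\alpha}$. The term $|r|$ contributes $O(\tau\|r\|_Y)$. If $\alpha\le1$, so does $|r|^{1+\alpha}\le|r|+|r|^2$. If $\alpha>1$, this last term contributes $O(\|r\|_X^{1+\alpha})=O(\|r\|_Y^2)$. This proves (H2).

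Finally, let $\Psi\in\G_1$. It is the evolution from time $0^-$ to some time $t_*^+$ of a circuit. For $T>t_*$, add four gates:
\begin{itemize}
\item $D_\lambda U_0(T)$ at time $-T$;
\item $D_\lambda^{-1}U_0(-T)$ at time $0$, before $\Psi$;
\item $D_\lambda$ at time $t_*$, after $\Psi$;
\item $U_0(T)D_\lambda^{-1}U_0(t_*-T)$ at time $T$.
\end{itemize}
Gates placed at the same time are multiplied. The resulting scattering operator belongs to $\A$, by Lemma~\ref{lem:unitary}. By Lemma~\ref{lem:park} and \eqref{eq:linear}, $D_\lambda^{-1}U_0(-t)\NL_tD_\lambda\to1$ as $\lambda\to\infty$, for each $t>0$. So this operator converges to $\Omega_T^+\Psi\Omega_T^-$, where, along solutions of \eqref{eq:nls},
\begin{equation*}
 \Omega_T^-:u_-\mapsto U_0(T)u(-T)\quad;\quad\Omega_T^+:U_0(-T)u(T)\mapsto u_+ .
\end{equation*}
By \eqref{eq:linear} again, $\Omega_T^\pm\to1$ as $T\to\infty$. Hence $\Psi\in\A$, and Theorem~\ref{theo:main} follows from Proposition~\ref{prop:crit}.

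\section{Small data: proof of Theorem~\ref{theo:small}}
\label{sec:small}

Introduce
\begin{equation*}
 P(f)=\int_\R U_0(-t)g\big(U_0(t)f\big)dt.
\end{equation*}
The Strichartz estimates yield
\begin{equation}\label{eq:Plip}
 \|P(f)-P(f')\|\lesssim\big(\|f\|_*+\|f'\|_*\big)^\alpha\|f-f'\|_*,
\end{equation}
and $\langle P(f),f\rangle$ is real. For a bounded self-adjoint operator $A$, the equation
\begin{equation*}
 i\dot f=P(f)+Af
\end{equation*}
therefore has a global, norm preserving flow $R_T(A)$. Let $R_T=R_T(0)$. For $d=2$, this is the flow of the continuous resonant equation of \cite{FGH16}.

The solution of $u=U_0(\cdot)f-i\eta^\alpha\Gamma g(u)$ on $\R$ is $U_0(\cdot)f+O(\eta^\alpha)$ in $X$. Inserting this into the equation gives the expansion of \cite{CO08},
\begin{equation*}
 \eta^{-1}S(\eta f)=f-i\eta^\alpha P(f)+O(\eta^{2\alpha}),
\end{equation*}
uniformly on bounded sets. This is an Euler scheme with step $\eta^\alpha$. If $\eta^\alpha=T/n$, it follows that $\eta^{-1}S^{kn}(\eta f)\to R_T^k(f)$ as $n\to\infty$, uniformly on bounded sets. It is thus enough to prove that
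\begin{equation*}
 \A:=\A\big(\{R_T\ ;\ T>0\}\big)
\end{equation*}
contains every continuous map $L^2\to L^2$. We will use the following consequence of Gronwall's lemma: if vector fields converge pointwise and are uniformly Lipschitz on bounded sets, then their flows converge.

\begin{lemma}\label{lem:RA}
Fix $T>0$. A class of maps which contains $R_T$ and satisfies \eqref{eq:closed} contains $R_T(A)$ for every bounded self-adjoint operator $A$.
\end{lemma}

\begin{proof}
First consider $A=\sum_jU_0(-t_j)V_jU_0(t_j)$, with elementary potentials $V_j$ and distinct times $t_j$. We argue by induction, and add a term $U_0(-t_0)VU_0(t_0)$. Let $w_n$ be given by Proposition~\ref{prop:wave}, with $\chi=\chi_\tau$, $\tau$ small, and ${\mathcal T}=\{t_j\}$. The map $R_T(A)^{[w_n]}$ is the flow associated to $P(w_n+f)+Aw_n+Af$. By the proposition and \eqref{eq:Plip}, these functions of $f$ are uniformly Lipschitz on bounded sets, and converge pointwise to
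\begin{equation*}
 \int_\R U_0(-t)G_\tau\big(U_0(t)f\big)dt+Af.
\end{equation*}
By \eqref{eq:Glip} and \eqref{eq:Glin}, the latter are also uniformly Lipschitz on bounded sets, and converge as $\tau\to0$ to $P(f)+U_0(-t_0)VU_0(t_0)f+Af$. This completes the induction.

Let some of the times tend to $0$, and the others to $1$. We obtain
\begin{equation*}
 A=a(x)+U_0(-1)b(x)U_0(1)=e^{-i|x|^2/2}\big(a(x)+b(-i\nabla)\big)e^{i|x|^2/2},
\end{equation*}
where $a$ and $b$ are any finite sums of elementary potentials. By gauge invariance, $R_T(A)$ is unchanged when an element of $\frac{2\pi}T\Z$ is added to $A$. By Lemma~\ref{lem:potentials}, we can therefore take any real $a,b\in L^\infty$. Finally, if $A_n\to A$ in the strong resolvent sense, Duhamel's formula and Gronwall's lemma give $R_T(A_n)\to R_T(A)$. We conclude by Lemma~\ref{lem:sa}.
\end{proof}

The flows $R_T(A)$ are autonomous. To compose different maps, we let a few nearly linear modes serve as a clock.

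\begin{lemma}\label{lem:force}
For $T>0$ and $F\in L^1(0,T;L^2)$, the flow at time $T$ of $i\dot f=P(f)+F(t)$ belongs to $\A$.
\end{lemma}

\begin{proof}
By density, we may assume that $F(t)=\sum_je^{-i\omega_jt}F_j$, a finite sum with $\omega_j\in\frac{2\pi}T\Z$. For each $n$, Lemma~\ref{lem:park} provides orthonormal vectors $e_j=e_j^n$, orthogonal to all the $F_k$, with $\|e_j\|_*+\|e_j\|_{H^{-s}}\le n^{-2}$. Set
\begin{align*}
 A_nf&=\sum_j\Big(\omega_j\langle f,e_j\rangle e_j+\frac1n\langle f,e_j\rangle F_j+\frac1n\langle f,F_j\rangle e_j\Big),\\
 h_n(t)&=n\sum_je^{-i\omega_jt}e_j .
\end{align*}
Then $A_nh_n=i\dot h_n+F$. So $h_n+f$ follows the flow $R_t(A_n)$ if and only if
\begin{equation*}
 i\dot f=P(f+h_n(t))+A_nf+F(t).
\end{equation*}
Here $A_n\to0$ strongly, and $\|h_n(t)\|_*+\|h_n(t)\|_{H^{-s}}\to0$ uniformly in $t$. Since $h_n(T)=h_n(0)$, the maps $R_T(A_n)^{[h_n(0)]}$ converge to the required flow, by \eqref{eq:Plip}. Lemma~\ref{lem:RA} and \eqref{eq:closed} give the result.
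\end{proof}

Let $\G_3$ be the class of finite compositions of translations and of maps $R_\tau$. Concentrating $F$ near finitely many times in Lemma~\ref{lem:force}, we see that $\overline{\G_3}\subset\A$. The class $\overline{\G_3}$ is stable under composition and contains the translations, so it satisfies \eqref{eq:closed}. By Lemma~\ref{lem:RA}, it contains all the maps $R_\tau(A)$. It therefore contains every unitary operator,
\begin{equation*}
 e^{-iA}=\lim_{\tau\to0}R_\tau(A/\tau),
\end{equation*}
and all compositions of unitary operators and of maps $R_\tau$. The family $\Theta_\tau=R_\tau$ satisfies (H1), by \eqref{eq:Plip}. It satisfies (H2) with $c=\langle P(\varphi),\varphi\rangle\ne0$, because
\begin{equation*}
 R_\tau(z\varphi+h)=z\varphi+h-i\tau|z|^\alpha zP(\varphi)+O\big(\tau^2+\tau\|h\|\big).
\end{equation*}
Proposition~\ref{prop:crit} completes the proof of Theorem~\ref{theo:small}.

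\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Here $S$ is defined on all of $L^2$ \cite{Do12,Do16}. The space of maps $\Phi$ is separable. For given $\Phi$ and $\eps$, the set of $u$ for which one of the maps of the statement is at distance less than $3\eps$ from $\Phi$ is open. By Baire's theorem, it suffices to show that this set is dense.

For $v,v'\in X(\R)$, we have $\|g(v+\tau_yv')-g(v)-g(\tau_yv')\|_N\to0$ as $|y|\to\infty$, by density of compactly supported functions. Applying Lemma~\ref{lem:stab} $n$ times, we get, for fixed $n$ and $u_0$,
\begin{equation*}
 \|S^n(u_0+\tau_yh)-S^n(u_0)-\tau_yS^n(h)\|\to0\quad\text{as }|y|\to\infty,
\end{equation*}
uniformly for $h$ in a compact set. Extend $\Phi$ to $L^2$ by composing it with the nearest point projection on $\K$. Take $w,n,\eta$ from Theorem~\ref{theo:small}, with $m=1$. For $|y|$ large, $u=u_0+\eta\tau_yw$ belongs to the set in question. Since $\eta\|w\|$ is as small as we wish, this set is dense.
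\end{proof}

\appendix

\section{A density property of self-adjoint operators}
\label{sec:sa}

Let $A_n$ and $A$ be bounded self-adjoint operators. Recall that $A_n\to A$ in the strong resolvent sense if and only if, for all $f$ in a dense set, there exist $f_n\to f$ with $A_nf_n\to Af$. In that case, $e^{itA_n}\to e^{itA}$ strongly, locally uniformly in $t$. See \cite[\S VIII.7]{RS80}. This convergence is metrizable.

\begin{lemma}\label{lem:sa}
Every bounded self-adjoint operator on $L^2$ is a strong resolvent limit of operators $a(x)+b(-i\nabla)$, with $a,b\in L^\infty(\R^d;\R)$.
\end{lemma}

\begin{proof}
Let ${\mathcal L}$ be the set of bounded limits. It is closed. Adding a fixed bounded operator preserves the convergence, so ${\mathcal L}$ is a real vector space. We claim that
\begin{equation}\label{eq:aba}
 a(x)\,b(-i\nabla)\,a(x)\in{\mathcal L},\quad\forall a,b\in L^\infty(\R^d;\R).
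\end{equation}
By linearity in $b$ and approximation in $a$, we may assume that $b\ge1$ and $\widehat a\in C_c^\infty$. Let $c_n=2\cos(nx_1)$. Define $b_n(\xi)=0$ if $|\xi_1|<n/2$, $b_n(\xi)=1/b(\xi_1\mp n,\xi')$ if $|\xi_1\mp n|<n/2$, and $b_n(\xi)=1$ elsewhere. Set
\begin{equation*}
 A_n=nc_n(x)a(x)+n^2b_n(-i\nabla).
\end{equation*}
For $\widehat f$ compactly supported, let $h=b(-i\nabla)(af)$ and
\begin{equation*}
 f_n=f-\frac1nc_nh+\frac1{n^2}(c_n^2-2)ah.
\end{equation*}
For large $n$, these three terms have frequencies near $\xi_1=0$, $\pm n$ and $\pm2n$ respectively. Therefore,
\begin{align*}
 n^2b_n(-i\nabla)f_n&=-nc_naf+(c_n^2-2)ah,\\
 nc_naf_n&=nc_naf-c_n^2ah+O(1/n).
\end{align*}
Thus $f_n\to f$ and $A_nf_n\to-2ah$, which proves \eqref{eq:aba}.

Let $Q_1,\dots,Q_\ell$ be disjoint closed cubes. By polarization, ${\mathcal L}$ contains
\begin{equation*}
 {\mathbf 1}_{Q_j}b(-i\nabla){\mathbf 1}_{Q_k}+{\mathbf 1}_{Q_k}b(-i\nabla){\mathbf 1}_{Q_j}.
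\end{equation*}
We may take for $b(-i\nabla)$ the convolution with any $\theta\in C_c^\infty$ such that $\theta(-x)=\overline{\theta(x)}$. For $j\ne k$, the compact sets $Q_j-Q_k$ and $Q_k-Q_j$ are disjoint, so $\theta$ can be any complex constant on the first one. For $j=k$, it can be any real constant on $Q_j-Q_j$. Hence ${\mathcal L}$ contains $\Pi A\Pi$ for every bounded self-adjoint $A$, where $\Pi$ is the orthogonal projection on the span of the ${\mathbf 1}_{Q_j}$. A suitable sequence of such projections converges strongly to the identity.
\end{proof}

\end{document}
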